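\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\par\vspace{1ex}}

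\begin{document}
\title{Noncommutative surfaces, Poincar\'e duality and $SU_q(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a real even spectral triple over a simple tracial $C^*$-algebra that satisfies the first order, finiteness, closedness and rational Poincar\'e duality conditions, and whose half-spinor modules are invertible bimodules. These modules have Murray--von Neumann dimensions $q^{-1}$ and $q$ for some $q>0$. We classify all such triples with $q\neq1$. Although no symmetry is assumed, each is Morita equivalent to a Dirac operator built from an action of $SU_q(2)$. Up to rescaling, the Morita classes correspond bijectively to the finite connected non-bipartite graphs of norm $q+q^{-1}$. It follows that the triples have dimension exactly two and are $K$-homology fundamental classes, and that $q$ takes only countably many values. Among them we find surfaces of constant negative curvature and every arithmetic genus, whose frame algebras carry ergodic actions of $U_q(\mathfrak{su}(1,1))$.
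\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 46L67, 19K35

\section{Introduction}
A spectral triple $(\cla,\clh,D)$ is the noncommutative counterpart of a space with a Dirac operator. To single out the triples that behave like manifolds, Connes~\cite{co2} asks for more. An antiunitary $J$ should turn $\clh$ into a bimodule on which $D$ has first order. The smooth vectors should form a finitely generated projective module. The resulting class in $KK(A\otimes A^{op},\bbc)$, where $A$ is the completion of $\cla$, should implement \textbf{Poincar\'e duality}. In the commutative case, conditions of this kind, together with regularity and orientability, lead back to manifolds~\cite{co3}.

Quantum groups have not fitted easily into this scheme. Chakraborty and Pal~\cite{c-p} proved that their equivariant triple for $SU_q(2)$ has no Poincar\'e dual, because only the scalars in the commutant have bounded commutator with $D$. The isospectral triple of~\cite{dlssv} has a real structure only modulo compact operators. The standard Podle\'s sphere has an exact real structure~\cite{d-s} and satisfies Poincar\'e duality~\cite{wa,n-v}, but its triple has dimension zero and its invariant state is not a trace. In each of these works one starts with the quantum group and tests the axioms. Here we start with axioms for a surface and derive the quantum group.

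On a spin surface the two half-spinor bundles are line bundles. Over a simple algebra a line bundle is an invertible bimodule, and its dimension with respect to a trace need not be $1$. This produces a parameter $q$. Our main result, theorem~\ref{main} together with its converse, theorem~\ref{graphs}, says the following.
\begin{quote}
{\it Up to Morita equivalence and rescaling of $D$, the spin surfaces of definition~\ref{surface} with $0<q<1$ are in bijection with the finite connected non-bipartite graphs of norm $q+q^{-1}$. The surface of a graph is built from an action of $SU_q(2)$.}
\end{quote}
We assume neither equivariance, regularity, orientability nor a value for the dimension. Regularity in fact forces $q=1$. That case, which contains the noncommutative tori, is not classified here.

The graphs enter through De Commer and Yamashita's classification of ergodic actions of $SU_q(2)$~\cite{d-y}, and the $K$-theory is computed with theorems of Nest and Voigt~\cite{n-v,vo}. For graphs with one vertex the algebras go back to~\cite{bdv,v-v}. De Sadeleer~\cite{de} transported spectral triples on Podle\'s spheres along monoidal equivalences, and a $KK$-duality for related Cuntz--Pimsner algebras is proved in~\cite{agn}. The principal new step is to produce an action of $SU_q(2)$ from the axioms. We do this with a discrete version of the Yang--Mills flow (compare~\cite{do,c-r}). Poincar\'e duality forces part of the limit to have constant positive curvature, and on that part the commutation relations are those of $U_q(\mathfrak{su}(2))$. The use of duality to control the low eigenvalues of all twisted Dirac operators is in the spirit of Moscovici~\cite{m}.

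Section~2 converts the axioms into relations for two twisted derivations. Section~3 contains estimates that are uniform in the connection. In section~4 we construct the surface of a graph and show that it gives a fundamental class. The classification is proved in section~5, and the examples of negative curvature are in section~6.

\section{A closer look at the spinor bimodule}
Let $A$ be a simple unital $C^*$-algebra with a tracial state $\tau$. Let $\cla$ be a dense unital $*$-subalgebra closed under holomorphic functional calculus. Then $\cla$ is algebraically simple and has trivial centre.

\begin{dfn}\label{surface}\rm
A \textbf{spin surface} is a finitely summable even spectral triple $(\cla,\clh,D,\gamma)$ with an antiunitary $J$, subject to the following conditions.
\begin{itemize}
\item[(S1)] {\it Reality and first order.} One has $J^2=-1$, $JD=DJ$ and $J\gamma=-\gamma J$. The right action $\xi b=Jb^*J^{-1}\xi$ commutes with $a$ and $[D,a]$ for $a\in\cla$.
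\item[(S2)] {\it Finiteness.} The space $S=S_+\oplus S_-=\bigcap_k\dom D^k$ is stable under $\cla$. It is a finitely generated projective Hermitian right module, and $\langle\xi,\eta\rangle=\tau((\xi|\eta))$.
\item[(S3)] {\it Half-spinors are line bundles.} The left action identifies $\cla$ with $\operatorname{End}_\cla(S_\pm)$.
\item[(S4)] {\it Closedness.} Let $\tr$ be the trace induced by $\tau$ on $\operatorname{End}_\cla(S)$. There is $h\in\cla$ with $\tr(\gamma[D,a][D,b])=\tau(h[a,b])$ for all $a,b\in\cla$.
\item[(S5)] {\it Rational Poincar\'e duality.} The space $K_0(A)\otimes\mathbb Q$ is finite dimensional, and the intersection form defined by $D$ and $J$ is nondegenerate on it.
\end{itemize}
\end{dfn}
Classically (S4) is Stokes' formula $\int da\wedge db=0$. It is a version, with the module trace, of the closedness condition in \cite[VI.4]{co1}. The term $h$ makes it stable under inner fluctuations of $D$.

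By (S3), $S_+$ is an invertible bimodule. Its tensor powers form a graded $*$-algebra $\clb=\bigoplus_{n\in\bbz}\clb_n$, the \textbf{frame algebra}, with $\clb_0=\cla$, $\clb_1=S_+$ and $\xi^*\eta=(\xi|\eta)$. For each $n$ there is a finite column $u$ over $\clb_n$ with $u^*u=1$. Write $|x|$ for the degree and $\|x\|=\|x^*x\|^{1/2}$. Extend $\tau$ by zero to the other degrees, and put $\langle x,y\rangle=\tau(x^*y)$, with norm $\|\cdot\|_2$.

The map $\xi\eta^*\mapsto(J\xi|J\eta)$ is a positive bimodule endomorphism of $\cla$, hence multiplication by a number $q^{-1}>0$. Since $J$ is antiunitary,
\begin{equation}\label{kms}
\tau(xy)=q^{|x|}\tau(yx).
\end{equation}
We identify $S_-$ with $\clb_{-1}$ through $J\xi=q^{-1/2}\xi^*$, $\xi\in\clb_1$. Then $J\eta=-q^{1/2}\eta^*$ for $\eta\in\clb_{-1}$, and $\tr=q^{\mp1}\tau$ on $\operatorname{End}_\cla(S_\pm)$. Call the surface \textbf{quantum} if $q\neq1$. Changing the sign of $\gamma$ inverts $q$, so {\it from now on $0<q<1$}.

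\begin{ppsn}\label{EF}
There are maps $E,F$ of degrees $2,-2$ on $\clb$, equal to $D$ on $\clb_{-1}$ and $\clb_1$ respectively, and a self-adjoint $\Theta\in\cla$, such that
\begin{gather}
E(xy)=q^{|y|}E(x)y+xE(y),\qquad \tau\circ E=0,\qquad Fx=-q^{|x|-2}E(x^*)^*,\label{leib}\\
Gx:=q^2EFx-FEx=x\Theta-q^{2|x|}\Theta x.\label{curv}
\end{gather}
The map $F$ obeys the same Leibniz rule as $E$ and is its formal adjoint.
\end{ppsn}
\prf
By the first order condition there are derivations $d,d':\cla\to\clb_2$ with
\[
D(a\eta)=aD\eta+d(a)\eta,\qquad D(\eta a)=(D\eta)a+\eta\,d'(a),\qquad\eta\in\clb_{-1}.
\]
From $JD=DJ$ we get $D(\eta^*)=-q^{-1}(D\eta)^*$. Symmetry of $D$ then gives
\begin{equation}\label{sym}
\tau(\eta_1D\eta_2)=-q^{-1}\tau((D\eta_1)\eta_2).
\end{equation}
Comparing this for $(\eta_1a,\eta_2)$ and $(\eta_1,a\eta_2)$ yields $d=q^{-1}d'$. So the maps $E=d'$ on $\cla$ and $E=D$ on $\clb_{-1}$ extend by the Leibniz rule to the tensor algebra $\bigoplus_{n\leq0}\clb_n$. For $x\in\clb_n$ and $m\geq\max(n,0)$, the expression $E(\eta x)-q^nE(\eta)x$ is left linear in $\eta\in\clb_{-m}$. It therefore equals $\eta E(x)$ for a unique $E(x)$, which does not depend on $m$. Expanding $E(\eta xy)$ in two ways gives the Leibniz rule on $\clb$. Equation~(\ref{sym}) says $\tau\circ E=0$. Define $F$ by (\ref{leib}). Its Leibniz rule follows by taking adjoints, and $\tau(E(x^*y))=0$ says $\langle x,Ey\rangle=\langle Fx,y\rangle$.

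The two Leibniz rules give $G(xy)=q^{2|y|}G(x)y+xG(y)$. The operator $[D,a]$ is $q^{-1}Ea$ on $\clb_{-1}$ and $qFa$ on $\clb_1$. Hence
\[
\tr(\gamma[D,a][D,b])=q^{-1}\tau(Ea\,Fb)-q\,\tau(Fa\,Eb)=-q^{-1}\tau(a\,Gb).
\]
By (S4), equation~(\ref{curv}) holds on $\cla$ for some $\Theta$, which can be taken self-adjoint because $G$ is symmetric. On $\clb_1$ the difference of the two sides is a symmetric bimodule map, hence a real scalar. As $q\neq1$, adding a scalar to $\Theta$ removes it. Both sides satisfy the same product rule, so they now agree everywhere.
\qed

We call $\Theta$ the \textbf{curvature}. Extend $E$ entrywise to matrices, and extend $\tau$ by the usual matrix trace. For $\omega\in M_N(\clb_2)$ put
\[
E_\omega x=Ex+q^{|x|}\omega x-x\omega,\qquad F_\omega x=Fx+q^{-2}(q^{|x|}\omega^*x-x\omega^*).
\]
Direct expansion shows that (\ref{leib}) and (\ref{curv}) hold for these maps, with
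\begin{equation}\label{change}
\Theta_\omega=\Theta+F\omega+(F\omega)^*+\omega^*\omega-q^{-2}\omega\omega^*.
\end{equation}
A \textbf{connection} on a projection $p\in M_N(\cla)$ is an $\omega$ with $E_\omega p=0$; for example $\omega=[p,Ep]$. Then $\Theta_\omega$ commutes with $p$, and $pM_N(\clb)p$ satisfies (\ref{kms})--(\ref{curv}). For $p\ne0$ we call this algebra a \textbf{twist} of $\clb$, and we usually drop the subscript $\omega$.

Connections can be transported. Let $u$ be a homogeneous partial isometry, choose connections on $u^*u$ and $uu^*$, and regard $u$ as an element of the twist by their direct sum. Add $-q^{-|u|}E(u)u^*$ to the connection on $uu^*$. Then $Eu=0$, and $E(u^*u)=0$ gives $E(u^*)=0$. Hence $Fu=Gu=0$, and
\begin{equation}\label{transport}
E(uxu^*)=q^{-|u|}uE(x)u^*,\qquad u\Theta=q^{2|u|}\Theta u.
\end{equation}
By simplicity $1$ is equivalent to a subprojection of a multiple of any $p\neq0$. So $\clb$ is a twist of each of its twists, and twisting is an equivalence relation.

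On a twist $\cll$ put $\Delta=q^2EF+FE$, so that
\begin{equation}\label{box}
2FE=\Delta-G,\qquad 2q^2EF=\Delta+G.
\end{equation}
Let $\|x\|_{(k)}$ be the sum of $\|Wx\|_2$ over all words $W$ in $E,F$ of length at most $k$. Let $H^k$ be the completion of $\cll_n$ in this norm.

\begin{ppsn}\label{elliptic}
The operators $\Delta$ and $\Delta\pm G$ are essentially self-adjoint on $\cll_n$. The $j$th power of each has domain $H^{2j}$, and $\bigcap_kH^k=\cll_n$. For large $k$, the operator $(1+\Delta)^{-k}$ is trace class and $\|x\|\leq C\|x\|_{(k)}$.
\end{ppsn}
\prf
Left and right multiplications are bounded for every $\|\cdot\|_{(k)}$, so different connections give equivalent norms. Let $W$ have length $k$. By (\ref{curv}), on $\clb_1$ the operator $W^*W$ is a positive multiple of $(EF)^k=D^{2k}$, plus multiplications composed with words of length at most $2k-2$. Hence $\|Wx\|_2^2=c_W\|D^kx\|_2^2+O(\|x\|_{(k-1)}^2)$. By induction $H^k=\dom D^k$ in $\clh_+$. The assertions for $\clb_1$ now follow from (S2), finite summability and the closed graph theorem.

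Let $\cll=pM_N(\clb)p$, and choose $u_j\in\clb_{n-1}$ with $\sum u_j^*u_j=1$. The maps $i(x)=(xu_j^*)_j$ and $\rho((y_j))=\sum py_ju_jp$ exhibit $\cll_n$ as a retract of finitely many copies of $\clb_1$, for all the norms. This gives $\bigcap H^k=\cll_n$, the norm estimate, and that $H^k\to H^0$ is trace class for large $k$. Let $\Delta'$ be $\Delta$ or $\Delta\pm G$. By the Leibniz rule, $\Delta'\rho-2q^2\rho D^2$ is bounded from $H^{k+1}$ to $H^k$. Thus
\[
(\lambda+\Delta')\,\rho\,(\lambda+2q^2D^2)^{-1}i=1+O(\lambda^{-1/2})\quad\mbox{on }H^k.
\]
So $\lambda+\Delta':H^{k+2}\to H^k$ is onto for large $\lambda$, which gives the remaining assertions.
\qed

The symmetric operator $E+F$ on $\cll_n\oplus\cll_{n+2}$, with $E$ acting on the first summand and $F$ on the second, has an essentially self-adjoint square. So the closures of $E$ and $F$ are mutually adjoint. They are also Fredholm. For projections $p,p'$ over $\cla$, let $\iota_n(p,p')$ be the index of $F$ from $pM(\clb_n)p'$ to $pM(\clb_{n-2})p'$, where $M$ denotes matrices of the appropriate size. It does not depend on the connections and is a bilinear form on $K_0(A)$. The intersection form is $\iota_1$.

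Tensoring with $\clb_1$ defines an automorphism $\sigma$ of $K_0(A)$, with $\sigma[uu^*]=[u^*u]$ for partial isometries $u$ of degree one. Multiplication by such a $u$ on the left or on the right gives
\begin{equation}\label{shift}
\iota_n(\sigma x,y)=\iota_{n+1}(x,y)=\iota_n(x,\sigma^{-1}y),\qquad\tau\circ\sigma=q^{-1}\tau.
\end{equation}

The computations of proposition~\ref{EF} can be read backwards. Suppose a strongly graded $*$-algebra satisfies (\ref{kms})--(\ref{curv}) and the conclusions of proposition~\ref{elliptic}, and its degree zero part satisfies our standing assumptions on $\cla$. Then $D=E+F$ on degrees $\mp1$, with $J$ as above, satisfies (S1)--(S4). In particular every twist is the frame algebra of a spin surface with the same intersection form. This is the usual Morita equivalence of real spectral triples by a module with connection~\cite{co2}.

\section{The heat semigroup}
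Let $\cll$ be a twist. Put $P_t=e^{-t\Delta}$, $R_\lambda=\lambda(\lambda+\Delta)^{-1}$ and $R=R_1$. We call $\langle x,\Delta x\rangle=\|Ex\|_2^2+q^2\|Fx\|_2^2$ the \textbf{energy} of $x$.

On $\cll_0$ the map $a\mapsto(Ea,qFa)$ is a closable derivation into $L_2(\cll_2)\oplus L_2(\cll_{-2})$. It is real for the antiunitary involution $(x,y)\mapsto(-qy^*,-q^{-1}x^*)$. The energy form of such a derivation is a completely Dirichlet form \cite[\S8]{c-s}. So on $\cll_0$ the maps $P_t$ are unital, completely positive and trace preserving.

From (\ref{leib}) we obtain $\Delta(y^*)=q^{-2|y|}(\Delta y)^*$ and
\begin{align}
\Delta(xy)&=q^{2|y|}(\Delta x)y+2q^{|y|}(Ex\,Fy+q^2Fx\,Ey)+x\Delta y,\label{product}\\
\Delta(y^*y)&=(\Delta y)^*y+y^*\Delta y-2(Ey)^*Ey-2q^2(Fy)^*Fy.\label{bochner}
\end{align}
By (\ref{bochner}), $P_s((P_{t-s}y)^*P_{t-s}y)$ increases with $s$. For any rectangular matrix $y$ over $\cll_n$ we thus have the following form of Kato's inequality (compare~\cite{hsu}):
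\begin{equation}\label{kato}
(P_ty)^*P_ty\leq P_t(y^*y),\qquad(R_\lambda y)^*R_\lambda y\leq R_\lambda(y^*y).
\end{equation}
The second inequality follows from the first by convexity. In particular $P_t$ and $R_\lambda$ contract the norm $\|\cdot\|$ in every degree.

Given $p$ with a connection, its \textbf{linking algebra} is the twist by $p_0+p$, where $p_0$ is an extra copy of $1$ with the zero connection. Its corner at $p_0$ is $\clb$.

\begin{lmma}\label{heat}
There are constants $C,s$ depending only on $\clb$ such that, with $\kappa(t)=C(1+t^{-s})$, every linking algebra satisfies
\[
\|P_t\xi\|^2\leq\kappa(t)\|\xi\|_2^2\quad(\xi\in\cll_np_0),\qquad
\operatorname{Tr}(P_{2t}|_{\cll_np_0})\leq q^{-n}\tau(p_0+p)\kappa(t).
\]
\end{lmma}
\prf
Let $\phi_l\in\cla$ be an orthonormal basis of self-adjoint eigenvectors of $\Delta$, with eigenvalues $\mu_l$. By proposition~\ref{elliptic}, $\sum e^{-t\mu_l}\|\phi_l\|^2\leq\kappa(t)$ for suitable $C,s$. For positive $X\in M_m(\cla)$ we have $\pm(\mathrm{id}\otimes\tau)(\phi_lX)\leq\|\phi_l\|(\mathrm{id}\otimes\tau)(X)$. The eigenfunction expansion therefore gives $\|P_tX\|\leq\kappa(t)\|(\mathrm{id}\otimes\tau)(X)\|$. Let $\xi=(\xi_1,\dots,\xi_m)$ be a row of orthonormal vectors in $\cll_np_0$, and take $X=\xi^*\xi$. By (\ref{kato}), $\|P_t\xi\|^2\leq\kappa(t)$. Finally $\sum\|P_t\xi_i\|_2^2=q^{-n}\tau(P_t\xi\,(P_t\xi)^*)$.
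\qed

\begin{lmma}\label{gradient}
For $x\in\cll_n$ one has $\|Ex\|+\|Fx\|\leq C(\|x\|+\|\Delta x\|)$. The constant depends only on $q$, a lower bound for $n$, and an upper bound for the norm of the curvature.
\end{lmma}
\prf
Apply $R_\lambda$ to (\ref{bochner}), and use (\ref{kato}) and $R_\lambda\Delta=\lambda(1-R_\lambda)$. This gives
\[
\|R_\lambda Ey\|^2\leq\|y\|\,\|\Delta y\|+\lambda\|y\|^2.
\]
Let $g\ge1$ bound $G$ for the norm $\|\cdot\|$ in degrees $\geq n-2$, and let $\lambda\geq\lambda_0=2g/q^2$. Put $\Delta'=\Delta-G$ and $Q_\lambda=\lambda(\lambda+\Delta')^{-1}$. Then $\|Q_\lambda y\|\leq2\|y\|$. By (\ref{box}), $(\Delta+G)E=q^2E\Delta'$. So $z=EQ_\lambda y$ solves $(q^2\lambda+\Delta)z=q^2\lambda Ey-Gz$, and
\begin{equation}\label{EQ}
\|EQ_\lambda y\|^2\leq4\|R_{q^2\lambda}Ey\|^2\leq4(\|y\|\,\|\Delta y\|+\lambda\|y\|^2).
\end{equation}
Let $y_\lambda=(1-Q_{2\lambda})x$. Then $\|y_\lambda\|\leq\|\Delta'x\|/\lambda$ and $\|\Delta y_\lambda\|\leq4\|\Delta'x\|$. Since $Q_{2\lambda}x-Q_\lambda x=Q_\lambda y_\lambda$, we have
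\[
x=Q_{\lambda_0}x+\sum_{\lambda=2^j\lambda_0,\ j\geq0}Q_\lambda y_\lambda
\]
in every $H^k$. By (\ref{EQ}), $\|EQ_\lambda y_\lambda\|\leq(20/\lambda)^{1/2}\|\Delta'x\|$, which is summable. The first term is also bounded by (\ref{EQ}). For $F$, argue in the same way with $(\Delta-G)F=q^{-2}F(\Delta+G)$.
\qed

These estimates have two consequences that we will need.

\begin{lmma}\label{compare}
There is an integer $N$ such that $\sigma^{-n}[1]\leq N[1]$ in $K_0(A)$ for all $n\geq1$.
\end{lmma}
\prf
Let $u$ be a column over $\clb_1$ with $u^*u=1$, and let $U_n$ be the column of all products of $n$ of its entries. Then $U_n^*U_n=1$ and $\|EU_{n+1}\|\leq q\|EU_n\|+\|Eu\|$, and likewise for $F$. So the least eigenvalue of $\Delta$ on $\clb_n$ is bounded in $n$. Let $\xi_n$ be a corresponding eigenvector with $\|\xi_n\|_2=1$. By the two preceding lemmas, $\xi_n$, $E\xi_n$ and $F\xi_n$ are bounded in norm. By (\ref{bochner}), $a_n=\xi_n^*\xi_n$ satisfies $\|\Delta a_n\|\leq C$, so $\|a_n-P_ta_n\|\leq Ct$. The eigenfunction expansion shows that $P_t$ is compact on $A$. Thus the $a_n$ lie in a compact set of positive elements of trace one.

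By simplicity and compactness there is $N$ such that, for each $n$, some sum $c=\sum_{i=1}^Nb_i^*a_nb_i$ with $b_i\in\cla$ is invertible. The column $(\xi_nb_ic^{-1/2})_i$ is an isometry of degree $n$. Its range projection lies in $M_N(\cla)$ and has class $\sigma^{-n}[1]$.
\qed

\begin{ppsn}\label{flow}
Every projection $p$ has a sequence of connections whose curvatures $\theta_k\in pM_N(\cla)p$ and Laplacians $\Delta_k$ satisfy
\[
\sup_k\|\theta_k\|<\infty,\qquad\|\theta_k-(1+\Delta_k)^{-1}\theta_k\|_2\to0.
\]
\end{ppsn}
\prf
Given a connection with curvature $\theta$ and $0<\epsilon\le1$, put $a=R\theta$ and add $-\epsilon Ea$ to the connection. Here $a=a^*$, $\Delta a=\theta-R\theta$ and $(FEa)^*=q^2EFa$. By (\ref{change}) and lemma~\ref{gradient}, the new curvature is
\[
\theta'=(1-\epsilon)\theta+\epsilon R\theta+O(\epsilon^2).
\]
The error is in operator norm, with a constant depending only on a bound for $\|\theta\|$. Hence
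\[
\|\theta'\|\leq\|\theta\|+C\epsilon^2,\qquad\|\theta'\|_2^2\leq\|\theta\|_2^2-2\epsilon\langle\theta,(1-R)\theta\rangle+C\epsilon^2.
\]
Iterate, with steps $\epsilon_k$ such that $\sum\epsilon_k=\infty$ and $\sum\epsilon_k^2$ is small enough to keep $\|\theta_k\|\leq\|\theta_0\|+1$. The second inequality shows that $\langle\theta_k,\theta_k-(1+\Delta_k)^{-1}\theta_k\rangle$ tends to zero along a subsequence. Since $0\leq1-R\leq1$, this subsequence will do.
\qed

\section{Graphs and the fundamental class}
Suppose the curvature is a nonzero scalar $\nu$. After rescaling $E$, the relations (\ref{leib}) and (\ref{curv}) say that $E$, $F$ and $K=q^{|\cdot|}$ make the frame algebra a module $*$-algebra over $U_q(\mathfrak{su}(2))$ if $\nu>0$, and over $U_q(\mathfrak{su}(1,1))$ if $\nu<0$. In the first case, a \textbf{multiplet} of highest weight $m\geq0$ is an orthonormal family $\xi_{-m},\xi_{-m+2},\dots,\xi_m$ with
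\begin{equation}\label{ladder}
E\xi_n=\sqrt{\lambda_n}\,\xi_{n+2},\quad F\xi_{n+2}=\sqrt{\lambda_n}\,\xi_n,\quad
\lambda_n=\frac{\nu q^n}{1-q^2}\bigl(q^{-m}+q^{m+2}-q^{-n}-q^{n+2}\bigr).
\end{equation}

\begin{lmma}\label{integrable}
Let $\clk=\bigoplus\clk_n$ be a nonzero graded Hilbert space. Let $E:\clk_n\to\clk_{n+2}$ be closed and densely defined, with adjoint $F$. Assume $FE=q^2EF-\nu+q^{2n}\nu'$ on $\clk_n$, domains included, where $\nu,\nu'>0$. Then $\nu'/\nu\in q^{2\bbz}$. If $\nu'=\nu$, then $FE$ is diagonalizable and every homogeneous unit eigenvector belongs to a multiplet.
\end{lmma}
\prf
The operators $FE$ on $\clk_n$ and $EF$ on $\clk_{n+2}$ have the same nonzero spectrum. So a spectral value $\lambda_n\neq0$ of $FE$ in degree $n$ gives the spectral value $\lambda_{n+2}=q^2\lambda_n-\nu+q^{2n+4}\nu'$ in degree $n+2$. The solutions of this recursion are
\[
\lambda_n=cq^n-(\nu+\nu'q^{2n+2})/(1-q^2),
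\]
and they are negative for large $|n|$. The sequence must therefore reach zero. This leaves countably many values of $c$, so $FE$ is diagonalizable. The ladder generated by an eigenvector ends in both directions, so its $\lambda_n$ vanishes at two distinct integers $n_1,n_2$ of the same parity. The product of the roots gives $q^{n_1+n_2+2}=\nu/\nu'$. For $\nu=\nu'$ we get (\ref{ladder}).
\qed

Multiplets are bounded by the argument of \cite{hls,bo}. Let $z=\sum_nq^{-n}\xi_n^*\xi_n$ and let $b$ have degree $-2$. The Leibniz rule for $\xi_nb$ gives
\begin{equation}\label{harmonic}
\tau(z\,Eb)=\sum_nq^{-n}\Bigl(\sqrt{\lambda_{n-2}}\,\tau(\xi_{n-2}^*\xi_nb)-q^{-2}\sqrt{\lambda_n}\,\tau(\xi_n^*\xi_{n+2}b)\Bigr)=0.
\end{equation}
In our applications this forces $z$ into a fixed finite dimensional algebra. As $\tau(z)\asymp q^{-m}$, we then get $\|\xi_n\|\leq C_nq^{-m/2}$. In a fixed degree, the eigenvalue of $1+\Delta$ on the isotypic component $x^{(m)}$ of a vector $x$ is comparable to $q^{-m}$. Hence
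\begin{equation}\label{sobolev}
\|x^{(m)}\|\leq C_nq^{m/2}\|(1+\Delta)x^{(m)}\|_2,\qquad\|x\|\leq C_n'\|(1+\Delta)x\|_2.
\end{equation}

Our graphs are countable, connected and locally finite, and may have loops and multiple edges. Each edge, including each loop, has two orientations $e\neq\bar e$, with source $s(e)$ and target $t(e)$. We write $V$ for the vertex set and use $\Gamma$ also for the adjacency matrix. A \textbf{weight} is a positive function $w$ with $w(e)w(\bar e)=1$ and $\sum_{t(e)=v}w(e)=q+q^{-1}$. We use the following result, written in our notation with $\nu=\nu_0:=q^2/(1-q^2)$.

\begin{thm}[{De Commer--Yamashita \cite[\S\S2,5]{d-y}}]\label{DY}
A weighted graph determines a $*$-algebra $\clo$ with an action of $SU_q(2)$ and a $C^*$-completion $C$. The fixed algebra is spanned by orthogonal projections $\delta_v$, $v\in V$. The algebra is generated by doublets $x_e,y_e\in\delta_{s(e)}\clo\delta_{t(e)}$ of degrees $1,-1$, with $Fx_e=y_e$ and $Ey_e=x_e$, which satisfy
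\begin{equation}\label{relations}
\begin{gathered}
\sum_{t(e)=v}x_e^*x_e=\sum_{t(e)=v}y_e^*y_e=\delta_v,\qquad\sum_{t(e)=v}x_e^*y_e=0,\\
x_ex_f^*+y_ey_f^*=\delta_{ef}\,\delta_{s(e)},\qquad y_e=\pm(w(e)/q)^{1/2}x_{\bar e}^*,
\end{gathered}
\end{equation}
with opposite signs for $e$ and $\bar e$. The highest weight $m$ has multiplicity $T_m(\Gamma)_{vv'}$ in $\delta_v\clo\delta_{v'}$, where $T_0=1$, $T_1(X)=X$ and $T_{m+1}=XT_m-T_{m-1}$. Every ergodic action of $SU_q(2)$ on a unital $C^*$-algebra is a corner $\delta_vC\delta_v$. Two such actions are equivariantly Morita equivalent exactly when their weighted graphs are isomorphic.
\end{thm}

Next we recall the $K$-theory of the degree zero part $C_0$. Voigt \cite[\S4]{vo} proved that the line bundles of weights $0$ and $1$ give an isomorphism $\bbc^2\to C(SU_q(2)/\mathbb T)$ in $KK$-theory equivariant for the Drinfeld double. Take the braided tensor product with $C$, which turns $C(SU_q(2)/\mathbb T)$ into the algebra induced from the $\mathbb T$-algebra $C$ \cite{n-v}, and then take crossed products. This gives a $KK$-equivalence between two copies of $C\rtimes SU_q(2)$ and $C\rtimes\mathbb T$. By (\ref{relations}) the actions are free, so these crossed products are Morita equivalent to $c_0(V)$ and $C_0$. Thus $C_0$ is $KK$-equivalent to $c_0(V)\oplus c_0(V)$, and
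\begin{equation}\label{K}
K_0(C_0)=\bbz[V]\oplus\sigma\bbz[V],\qquad\sigma+\sigma^{-1}=\Gamma,
\end{equation}
where $v$ stands for $[\delta_v]$. The last identity holds because the ranges of the isometries $(x_e)_{t(e)=v}$ and $(y_e)_{t(e)=v}$ add up to $\bigoplus_{t(e)=v}\delta_{s(e)}$.

\begin{lmma}\label{tracial}
Let $\phi$ be the invariant functional on $\clo$ with $\phi(\delta_v)=1$ for all $v$. If $\phi$ satisfies (\ref{kms}) on one corner $\delta_v\clo\delta_v$, then $w(e)=d_{s(e)}/d_{t(e)}$ for a positive function $d$ with $\Gamma d=(q+q^{-1})d$. For such a weight, $\tau=\phi(d\,\cdot)$ satisfies (\ref{kms}) on $\clo$, where $d=\sum d_v\delta_v$.
\end{lmma}
\prf
From $\phi(E(y_ex_f^*))=0$ we get $\phi(x_ex_f^*)=q^2\phi(y_ey_f^*)$. With (\ref{relations}) this gives
\[
q^{-1}\phi(x_ex_f^*)=q\,\phi(y_ey_f^*)=\frac{\delta_{ef}}{q+q^{-1}},\qquad
\phi(x_f^*x_e)=\phi(y_f^*y_e)=\frac{w(e)\delta_{ef}}{q+q^{-1}}.
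\]
Different isotypic components are orthogonal. So if $a$ is a product of generators along a path, and $W$ is the product of the weights on that path, then $\phi(ab)=q^{|a|}W^{-1}\phi(ba)$ for all $b$. Along any path some such product is nonzero, since $\sum aa^*$ is the projection of the initial vertex. Hence (\ref{kms}) on one corner forces $W=1$ on all closed paths. Both assertions follow.
\qed

Now let $\Gamma$ be finite with norm $q+q^{-1}>2$. Take for $d$ its Perron--Frobenius vector, normalized by $\tau(1)=1$. Let $\clc_n$ be the space of smooth vectors of $\Delta$ in $L_2(\clo_n)$. By (\ref{ladder}) and (\ref{sobolev}), it is the completion of $\clo_n$ for the seminorms $\|Wx\|$, with $W$ a word in $E,F$. So $\clc=\bigoplus\clc_n$ is a $*$-subalgebra of $C$. By the Leibniz rule, $\clc_0$ is closed under holomorphic functional calculus~\cite{b-c}.

\begin{thm}\label{graphs}
If $\Gamma$ is not bipartite, then $\clc$ is the frame algebra of a quantum spin surface $\Sigma(\Gamma)$. The number of eigenvalues of $|D|$ below $\Lambda$ is comparable to $\Lambda^2$ for large $\Lambda$. The class of $\Sigma(\Gamma)$ in $KK(C_0\otimes C_0^{op},\bbc)$ is a fundamental class, that is, it implements Poincar\'e duality in $KK$-theory.
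\end{thm}
\prf
We first show that $C_0$ is simple. Put $\Phi(a)=\sum_ex_e^*ax_e$. By (\ref{relations}), $\Phi$ is unital and $\sum x_edx_e^*=qd$. So $\Phi$ preserves the faithful functional $\psi=\tau(d\,\cdot)$, and it contracts $\psi(a^*a)^{1/2}$ in every degree.

Let $a=b^*b$ with $b\in\clc_0$. Then $\Phi^n(a)=(bU_n)^*(bU_n)$, where $U_n$ is the column of products of $n$ of the $x_e$. We have $EU_n=0$ and $\Delta U_n=GU_n$, and $FU_n$ is bounded as in lemma~\ref{compare}. By (\ref{product}) and (\ref{bochner}), $\Delta\Phi^n(a)$ is bounded. So $\{\Phi^n(a)\}$ is precompact in $H^1$ and, by (\ref{sobolev}), in norm. Its set $\Omega$ of limit points is compact, and $\Phi(\Omega)=\Omega$.

The sequence $\psi(\Phi^n(a)^2)$ decreases, so $\psi(\Phi(c)^2)=\psi(c^2)$ for $c\in\Omega$. Also
\[
\sum_e(cx_e-x_e\Phi(c))^*(cx_e-x_e\Phi(c))=\Phi(c^2)-\Phi(c)^2.
\]
Hence $cx_e=x_e\Phi(c)$. Applying $E$ gives $E\Phi(c)=q\Phi(Ec)$. As $q<1$ and $\Phi(\Omega)=\Omega$, the map $E$ vanishes on $\Omega$. So each $c\in\Omega$ is a function on $V$, and $c(s(e))=\Phi(c)(t(e))$. It takes the same value at the ends of any path of length two, and is therefore constant. We conclude that $\Phi^n(a)\to\psi(a)/\psi(1)$ in norm for every $a\in C_0$.

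If an ideal contains a positive $a\neq0$, then $U_n^*aU_n$ is invertible for some $n$. For $\xi,\eta\in C_n$, the ideal contains $\xi(U_n^*aU_n)^{-1}U_n^*\,a\,U_n\eta^*=\xi\eta^*$. These elements span $C_0$, which proves simplicity.

By (\ref{ladder}), the eigenvalues of $|D|$ are $(q^{-k}-q^k)/(q^{-1}-q)$, $k\geq1$, coming from highest weight $m=2k-1$. Their multiplicities are comparable to $q^{-2k}$, since $T_m(\Gamma)$ has nonnegative entries and $T_m(\Gamma)d=T_m(q+q^{-1})d$. This gives the eigenvalue count, and (S1)--(S4) follow as at the end of section~2.

Counting extreme weight vectors, we see that the matrices $\iota_n(\delta_v,\delta_{v'})$ are
\begin{equation}\label{indices}
\iota_0=I,\qquad\iota_1=0,\qquad\iota_2=-I,\qquad\iota_3=-\Gamma.
\end{equation}
By (\ref{shift}), the intersection form in the basis (\ref{K}) is $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. This gives (S5). The algebra $C_0$ is nuclear, because $SU_q(2)$ is coamenable and has a finite dimensional fixed algebra in $C$ \cite{dlrz}. Both $C_0$ and $C_0^{op}$ are $KK$-equivalent to $\bbc^{2|V|}$. So the inverse matrix defines the dual class in $K_0(C_0^{op}\otimes C_0)$.
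\qed

\section{The main theorem}
\begin{thm}\label{main}
After multiplying $D$ by a positive constant, every quantum spin surface is a twist of $\Sigma(\Gamma)$ for a finite connected non-bipartite graph $\Gamma$ of norm $q+q^{-1}$. The graph is unique up to isomorphism.
\end{thm}
We begin with the step that uses the nondegeneracy in (S5). For $x\in K_0(A)$ put
\[
I_M(x)=\sum_{j=0}^{M-1}\iota_{-2j}(x,[1]).
\]

\begin{lmma}\label{duality}
There is a projection $p$ for which $\sup_MI_M([p])=\infty$.
\end{lmma}
\prf
Suppose not. Then $s_M=-I_M([1])$ is bounded below. Applying the assumption to a projection and its complement gives $|I_M(x)|\leq C_x(1+|s_M|)$ for every $x$. By (\ref{shift}), $I_M(x)=\iota_0(x,y_M)$ with $y_M=\sum_{j<M}\sigma^{2j}[1]$. By (S5), $\tau$ is a real linear combination of the functionals $\iota_0(x,\cdot)$. Therefore
\[
q^{-2(M-1)}\leq\tau(y_M)\leq C(1+|s_M|).
\]
On the other hand, by lemma~\ref{compare}, $N[1]-\sigma^{-2k}[1]$ is the class of a projection. The value of $I_M$ on it is $-Ns_M+s_{M+k}-s_k$. So $s_{M+k}\leq Ns_M+C_k$, and $\limsup|s_M|^{1/M}\leq N^{1/k}$. For large $k$ this is less than $q^{-2}$, a contradiction.
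\qed

Fix such a $p$ and the connections of proposition~\ref{flow}. Let $E_k,F_k,\Delta_k$ be the corresponding operators on the linking algebra $\cll$. Fix a free ultrafilter on $\mathbb N$; ``for most $k$'' will mean for all $k$ in a member of it. Let $\cln_n$ be the space of norm bounded sequences in $\cll_n$, modulo those that tend to zero in $\|\cdot\|_2$ along the ultrafilter. Then $\cln=\bigoplus\cln_n$ is a strongly graded $*$-algebra that contains $\cll$ and satisfies (\ref{kms}). The algebra $\cln_0$ is a tracial von Neumann ultrapower. By strong grading, a vector $\xi\in L_2(\cln_n)$ lies in $\cln_n$ exactly when $\xi^*\xi\in L_1(\cln_0)$ is bounded.

The operators $(1+\Delta_k)^{-1}$ define a map $R$ on $\cln_n$, which extends to a positive contraction of $L_2(\cln_n)$. Let $\cld_n=R\cln_n$, and let $\clk_n$ be its closure in $L_2(\cln_n)$. Then $\Delta=R^{-1}-1$ is self-adjoint on $\clk_n$, with core $\cld_n$. The elements of $\cld_n$ are those with a representative for which $\|x_k\|$ and $\|\Delta_kx_k\|$ are bounded.

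By lemma~\ref{gradient} and (\ref{product}), $\cld=\bigoplus\cld_n$ is a $*$-algebra. On such representatives, $E_k$ and $F_k$ define maps $E,F:\cld\to\cln$ satisfying (\ref{leib}). They are well defined because the energy of $x_k$ is at most $\|x_k\|_2\|\Delta_kx_k\|_2$. The element $\theta=(\theta_k)$ satisfies $R\theta=\theta$. So the limit curvature $\Theta\oplus\theta$ lies in $\cld_0$, and the right side of (\ref{curv}) defines a bounded operator $G$ on each $\clk_n$.

\begin{lmma}\label{limit}
The maps $E,F$ take $\cld$ into $\clk=\bigoplus\clk_n$. Their closures are mutually adjoint and satisfy (\ref{box}), domains included. In particular $\dom E=\dom F$. If $\xi,b\in\dom E$ and $b,Eb\in\cln$, then $\xi b\in\dom E$ and the Leibniz rule holds; likewise for $F$.
\end{lmma}
\prf
Let $z=(z_k)$ be bounded in norm and in energy. Then $z^\lambda=(\lambda(\lambda+\Delta_k)^{-1}z_k)$ lies in $\cld$ and is within $O(\lambda^{-1/2})$ of $z$ in $L_2$. The vectors $Ez^\lambda$ and $Fz^\lambda$ stay bounded in $L_2$. So $z$ lies in $\clk$ and in the domains of both closures.

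By (\ref{box}), this applies to $z=Ex$ and $z=Fx$ for $x\in\cld$. Pairing with $\cld$ then shows that (\ref{box}) holds on $\cld$. The closed symmetric operator $E+F$ on $\clk_n\oplus\clk_{n+2}$ thus has a square that is essentially self-adjoint on $\cld_n\oplus\cld_{n+2}$. Hence it is self-adjoint, and its square is given by (\ref{box}).

For the last statement, first take $\xi\in\cld$ and approximate $b$ from $\cld$ in graph norm. Then approximate a general $\xi$.
\qed

Let $Z$ be the set of fixed points of $R$ in $p\cln_0p$. It is a von Neumann algebra, since $R$ is unital, completely positive and trace preserving. Its elements have zero energy, so multiplication by them on either side commutes with $E$, $F$ and $R$. Also $G$ vanishes on $Z$, so $\theta$ is central in $Z$.

\begin{ppsn}\label{positive}
There is a minimal projection $r\in Z$ such that $r\clk p_0\neq0$ and $\theta r=\nu r$ with $\nu>0$.
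\end{ppsn}
\prf
Suppose left multiplication by $\theta$ is $\leq0$ on every $p\clk_np_0$. Let $\Lambda=(\|\Theta\|+1)/(1-q^2)$ and fix $n$. We claim that, for most $k$, every unit vector $\xi\in p\cll_np_0$ with $\|F_k\xi\|_2^2\leq\Lambda$ satisfies $q^{2n}\langle\xi,\theta_k\xi\rangle\leq1$.

Otherwise choose counterexamples $\xi_k$. They have bounded energy by (\ref{box}). By lemma~\ref{heat}, the sequence $(e^{-t\Delta_k}\xi_k)$ is bounded in norm, so it defines a vector of $p\clk_np_0$. Its terms are within $O(\sqrt t)$ of $\xi_k$ in $L_2$. For small $t$, the expectation of $\theta$ in this vector is positive. This contradiction proves the claim.

For $\xi$ as in the claim, (\ref{curv}) gives
\[
\|E_k\xi\|_2^2=q^2\|F_k\xi\|_2^2-\langle\xi,\xi\Theta\rangle+q^{2n}\langle\xi,\theta_k\xi\rangle\leq q^2\Lambda+\|\Theta\|+1=\Lambda.
\]
Let $N_n^E$ and $N_n^F$ count the eigenvalues $\leq\Lambda$ of $E_k^*E_k$ and $F_k^*F_k$ on $p\cll_np_0$. By the min-max principle, $N_n^F\leq N_n^E$ for most $k$. So for each $n$ and most $k$,
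\[
\iota_n([p],[1])=N_n^F-N_{n-2}^E\leq N_n^F-N_{n-2}^F.
\]
Summing, we get $I_M([p])\leq N_0^F$ for most $k$. By lemma~\ref{heat} and (\ref{box}), $N_0^F$ is bounded independently of $k$. This contradicts the choice of $p$.

Lemma~\ref{heat} also shows that $R$ is compact on each $p\clk_np_0$. So for some $n$ this space contains a nonzero finite dimensional joint eigenspace of $R$ and $\theta$ on which $\theta=\nu>0$. The algebra $Z$ acts normally on it. Hence some minimal projection of $Z$ acts on it nontrivially, and we take this for $r$.
\qed

Put $f=p_0+r$. Let $\cls_n$ consist of the vectors of $f\clk_nf$ on which all words in $E,F$ are defined, and let $\cls=\bigoplus\cls_n$.

\begin{ppsn}\label{smooth}
The space $\cls$ is a $*$-subalgebra of $\cln$ satisfying (\ref{kms})--(\ref{curv}). One has $p_0\cls p_0=\clb$ and $r\cls_0p_0\neq0$. The corner $r\cls r$ is the algebra of smooth vectors of an ergodic action of $SU_q(2)$, with invariant state $\tau/\tau(r)$.
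\end{ppsn}
\prf
Lemma~\ref{integrable} applies to $r\clk r$ with $\nu'=\nu$. Take a multiplet there, and form $z=\sum q^{-n}\xi_n^*\xi_n\in L_1(\cln_0)$. For $c\in r\cld_0r$, both $b=FRc$ and $Eb=(c-Rc)/2q^2$ lie in $\cln$. So (\ref{harmonic}) is valid by lemma~\ref{limit}, and $\tau(zc)=\tau(zRc)$. The powers $R^jc$ converge boundedly in $L_2$ to an element of $rZr=\bbc r$. Therefore $\tau(zc)=\tau(z)\tau(c)/\tau(r)$. Since $z$ lies in the $L_1$-closure of the $*$-algebra $r\cld_0r$, it is a multiple of $r$. Thus (\ref{sobolev}) holds on $r\clk r$, and $r\cls r\subset\cln$.

By lemma~\ref{heat}, a large power of $R$ maps $\clk_np_0$ into $\cln_n$. Taking adjoints handles the remaining corner, so $\cls\subset\cln$. By lemma~\ref{limit}, $\cls$ is a $*$-algebra. On the corner at $p_0$ the operators $\Delta_k$ do not depend on $k$ and have compact resolvent. Hence $p_0\clk_np_0=L_2(\clb_n)$, and $p_0\cls p_0=\clb$ by proposition~\ref{elliptic}.

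By the Leibniz rule, the multiplets in $r\cls r$ span a $*$-algebra. It is a locally finite $U_q(\mathfrak{su}(2))$-module algebra with a faithful invariant state, and its only invariants are the scalars. So its norm closure carries an ergodic action of $SU_q(2)$. By (\ref{sobolev}), this closure contains $r\cls r$.

It remains to show that $r\cls p_0\neq0$; right multiplication by $\clb$ then gives a nonzero element of degree zero. Let $Y^j$ be the set of vectors in $r\clk p_0$ on which all words of length at most $j$ are defined. It is stable under $G$, since $G\eta=\eta\Theta-q^{2|\eta|}\nu\eta$. We claim that if $\eta$ and one of $E\eta,F\eta$ lie in $Y^j$, then $\eta\in Y^{j+1}$.

For $j=0$ this is $\dom E=\dom F$. Let $j\geq1$ and, say, $E\eta\in Y^j$. Then $\eta\in\dom FE=\dom EF$. Both $F\eta$ and $EF\eta=q^{-2}(FE\eta+G\eta)$ lie in $Y^{j-1}$. By induction $F\eta\in Y^j$, which proves the claim.

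Now take an eigenvector $\xi\in r\clk_np_0$ of $\Delta$. It lies in $Y^1$. If $\xi\in Y^j$, then $E\xi$ and $FE\xi=\frac12(\Delta-G)\xi$ lie in $Y^{j-1}$. Two applications of the claim give $\xi\in Y^{j+1}$. So $\xi\in\cls$.
\qed

\noindent{\it Proof of theorem~\ref{main}\/}:
Rescale $D$ so that $\nu=\nu_0$. The products $\xi^*\eta$ with $\xi,\eta\in r\cls_0p_0$ span a nonzero ideal of $\cla$. So there is a column $u$ over $r\cls_0p_0$ with $u^*u=p_0$. By (\ref{transport}), the map $x\mapsto uxu^*$ identifies $\clb$ with a twist of $r\cls r$. By theorem~\ref{DY} and lemma~\ref{tracial}, $r\cls r$ is the smooth part of $\delta_vC\delta_v$ for a graph $\Gamma$ whose weight comes from a positive function $d$ with $\Gamma d=(q+q^{-1})d$. The graph is not bipartite, for otherwise $\delta_vC\delta_v$ would have no elements of odd degree.

We show that $\Gamma$ is finite. The image of $K_0(A)\otimes\bbr$ in $K_0(C_0)\otimes\bbr$ is finite dimensional and invariant under $\sigma^{\pm1}$, and $\tau$ does not vanish on it. Project it to the two summands in (\ref{K}). One of the projections is a finite dimensional $\Gamma$-invariant space of finitely supported functions on which $\langle d,\cdot\rangle$ is nonzero. That space contains $\zeta\neq0$ with $\Gamma\zeta=(q+q^{-1})\zeta$. Then $\Gamma|\zeta|\geq(q+q^{-1})|\zeta|$, and pairing with $d$ forces equality. The support of $\zeta$ therefore contains all its neighbours, so it is $V$. Thus $\Gamma$ is finite, $d$ is its Perron--Frobenius vector, and our surface is a twist of $\Sigma(\Gamma)$.

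For uniqueness, suppose that a rescaling of $\Sigma(\Gamma')$ is the twist of $\Sigma(\Gamma)$ by a projection $p'$. Its curvature is a scalar $\nu'>0$. Lemma~\ref{integrable}, applied to the off-diagonal corner of the linking algebra, gives $\nu'=q^{2k}\nu_0$ for an integer $k$. Transport the connection by a partial isometry of degree $k$ with initial projection $p'$. By (\ref{transport}), the new linking algebra has curvature $\nu_0$ throughout, and its diagonal corners are the frame algebras of $\Sigma(\Gamma)$ and $\Sigma(\Gamma')$. By lemma~\ref{integrable} it carries an action of $SU_q(2)$. It is simple in degree zero, so it gives an equivariant Morita equivalence between the ergodic corners. Theorem~\ref{DY} now gives $\Gamma\cong\Gamma'$.
\qed

\begin{crlre}
Every quantum spin surface has the following properties.
\begin{enumerate}
\item The eigenvalue counting function of $|D|$ is comparable to $\Lambda^2$.
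\item The algebra $A$ is nuclear and $KK$-equivalent to $\bbc^{2|V|}$. In particular $K_1(A)=0$.
\item The triple is a fundamental class in $KK(A\otimes A^{op},\bbc)$.
\item The number $q+q^{-1}$ is a totally real algebraic integer, and $q^2<(\sqrt5-1)/2$.
\end{enumerate}
\end{crlre}
\prf
The first three properties hold for $\Sigma(\Gamma)$ and pass to twists. For the first, use the min-max principle and the retractions in the proof of proposition~\ref{elliptic}. The number $q+q^{-1}$ is an eigenvalue of a symmetric integer matrix.

Since $\Gamma$ is not bipartite, it contains a cycle, possibly a loop. Since its norm exceeds $2$, some vertex $0$ of the cycle lies on a further edge, leading to a vertex $v$. Number the vertices periodically along the cycle and put $b_i=d_{i+1}-qd_i$. From $d_{i-1}+d_{i+1}\leq(q+q^{-1})d_i$ we get $b_i\leq q^{-1}b_{i-1}$. If $b_0\leq0$, then $d$ decreases strictly around the cycle, which is impossible. So $d_1>qd_0$, and similarly $d_{-1}>qd_0$. Also $d_v\geq d_0/(q+q^{-1})$. The eigenvalue equation at $0$ gives $q+q^{-1}>2q+(q+q^{-1})^{-1}$, that is, $q^{-2}-q^2>1$.
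\qed

\begin{rmrk}\rm
No family of quantum spin surfaces has $q\to1$. So a $q$-deformation of a classical surface, such as the Podle\'s sphere, has to give up one of the hypotheses of definition~\ref{surface}.
\end{rmrk}

\begin{rmrk}\rm
Quantum spin surfaces are not regular. For $x=Ea\in\clb_2$, the operator $D^2x-q^{-2}xD^2$ has order one on $\clb_{-1}$, by (\ref{box}) and (\ref{product}). If $[D^2,x]$ also had order one, then $x$ would be compact, hence zero by simplicity. But $E$ cannot vanish on $\cla$, since $\Delta$ has compact resolvent and $A$ is infinite dimensional.
\end{rmrk}

\section{Surfaces of negative curvature}
The surfaces $\Sigma(\Gamma)$ have constant positive curvature, but a twist can change the sign. Call $\dim\operatorname{coker}(E:\clb_0\to\clb_2)$ the \textbf{arithmetic genus}; classically this is $h^{0,1}$.

\begin{thm}
For every $g\geq0$ there is a quantum spin surface of constant negative curvature and arithmetic genus $g$, with $q+q^{-1}=g+3$. Its frame algebra is a unital $U_q(\mathfrak{su}(1,1))$-module $*$-algebra with a faithful invariant state. The only invariants are the scalars, and the Laplacian has compact resolvent in each weight.
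\end{thm}
\prf
Let $\Gamma$ have two vertices $v,v'$ joined by $g+1$ edges, with one loop at each. Its norm is $g+3$, and $w=1$. Let $x=x_e$ and $y=y_e$ for an edge from $v$ to $v'$. The relations (\ref{relations}) for $e$ and $\bar e$ give
\[
xx^*+yy^*=\delta_v,\qquad x^*x=q(\delta_{v'}-qy^*y)\geq q(1-q)\delta_{v'}.
\]
As in the ADHM construction, let $p=\delta_v-x(x^*x)^{-1}x^*$ be the projection onto the kernel of $x^*$. Applying $E$ and $F$ to $px=0$ gives $E(p)x=0$ and $F(p)x=-q^{-1}py$. So the connection $\omega=[p,Ep]$ equals $-Ep$, and it satisfies $p\omega=0$ and $\omega^*=-q\,py(x^*x)^{-1}x^*$. Since $yy^*p=p$,
\[
\omega^*\omega=q\,p\,yy^*(1-qyy^*)^{-1}p=\frac q{1-q}\,p.
\]
Apply (\ref{change}) to the passage from $E_\omega$ back to $E$, and compress by $p$. The terms linear in $\omega$ vanish, leaving $\nu_0p=p\Theta_\omega+\omega^*\omega$. So the twist has curvature $-q/(1-q^2)$.

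Let $a\in p\clc_0p$ satisfy $E_\omega a=pE(a)p=0$. Since $ax=0$, we have $E(a)x=0$, and so $pE(a)=0$. Thus $Ea=xz$ with $z\in\delta_{v'}\clc_1\delta_v$. The map $E:\clc_{-1}\to\clc_1$ is bijective, so $z=Ez'$ and $E(a-xz')=0$. Hence $a-xz'\in\bbc\delta_v$. Multiplying by $p$ on the left gives $a\in\bbc p$.

Finally $[p]=[\delta_v]-\sigma^{-1}[\delta_{v'}]$. By (\ref{shift}) and (\ref{indices}), $\iota_2(p,p)=-2+(g+1)$. The arithmetic genus is $\iota_2(p,p)+1=g$. The statement about the Laplacian is proposition~\ref{elliptic}.
\qed

\begin{rmrk}\rm
Classically, a frame algebra with these properties is what one gets from a compact quotient of $SU(1,1)$. In this sense the surfaces above are compact quotients of the quantum disc of~\cite{va}. They differ from the quantizations of classical surfaces in~\cite{n-n}: here $K_1=0$ whatever the genus, and neither the genus nor the sign of the curvature is a Morita invariant.
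\end{rmrk}

\begin{thebibliography}{99}\small
\bibitem{agn} F.~Arici, D.~M.~Gerontogiannis, S.~Neshveyev, KK-duality for the Cuntz--Pimsner algebras of Temperley--Lieb subproduct systems, arXiv:2401.01725.
\bibitem{bdv} J.~Bichon, A.~De Rijdt, S.~Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, Comm. Math. Phys. 262 (2006).
\bibitem{b-c} B.~Blackadar, J.~Cuntz, Differential Banach algebra norms and smooth subalgebras of $C^*$-algebras, J. Operator Theory 26 (1991).
\bibitem{bo} F.~P.~Boca, Ergodic actions of compact matrix pseudogroups on $C^*$-algebras, Ast\'erisque 232 (1995).
\bibitem{c-p} P.~S.~Chakraborty, A.~Pal, Equivariant spectral triples and Poincar\'e duality for $SU_q(2)$, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{c-s} F.~Cipriani, J.-L.~Sauvageot, Derivations as square roots of Dirichlet forms, J. Funct. Anal. 201 (2003).
\bibitem{co1} A.~Connes, {\it Noncommutative Geometry}, Academic Press, 1994.
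\bibitem{co2} A.~Connes, Gravity coupled with matter and the foundation of non-commutative geometry, Comm. Math. Phys. 182 (1996).
\bibitem{co3} A.~Connes, On the spectral characterization of manifolds, J. Noncommut. Geom. 7 (2013).
\bibitem{c-r} A.~Connes, M.~A.~Rieffel, Yang--Mills for non-commutative two-tori, Contemp. Math. 62 (1987).
\bibitem{dlssv} L.~Dabrowski, G.~Landi, A.~Sitarz, W.~van Suijlekom, J.~C.~V\'arilly, The Dirac operator on $SU_q(2)$, Comm. Math. Phys. 259 (2005).
\bibitem{d-s} L.~Dabrowski, A.~Sitarz, Dirac operator on the standard Podle\'s quantum sphere, Banach Center Publ. 61 (2003).
\bibitem{d-y} K.~De Commer, M.~Yamashita, Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $SU(2)$, J. Reine Angew. Math. 708 (2015), arXiv:1212.3413.
\bibitem{de} L.~De Sadeleer, Deformations of spectral triples and their quantum isometry groups via monoidal equivalences, arXiv:1603.02931.
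\bibitem{do} S.~K.~Donaldson, Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles, Proc. London Math. Soc. 50 (1985).
\bibitem{dlrz} S.~Doplicher, R.~Longo, J.~E.~Roberts, L.~Zsid\'o, A remark on quantum group actions and nuclearity, Rev. Math. Phys. 14 (2002).
\bibitem{hsu} H.~Hess, R.~Schrader, D.~A.~Uhlenbrock, Domination of semigroups and generalization of Kato's inequality, Duke Math. J. 44 (1977).
\bibitem{hls} R.~H{\o}egh-Krohn, M.~B.~Landstad, E.~St{\o}rmer, Compact ergodic groups of automorphisms, Ann. of Math. 114 (1981).
\bibitem{m} H.~Moscovici, Eigenvalue inequalities and Poincar\'e duality in noncommutative geometry, Comm. Math. Phys. 184 (1997).
\bibitem{n-n} T.~Natsume, R.~Nest, Topological approach to quantum surfaces, Comm. Math. Phys. 202 (1999).
\bibitem{n-v} R.~Nest, C.~Voigt, Equivariant Poincar\'e duality for quantum group actions, J. Funct. Anal. 258 (2010), arXiv:0902.3987.
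\bibitem{v-v} S.~Vaes, R.~Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, Duke Math. J. 140 (2007).
\bibitem{va} L.~Vaksman (ed.), Lectures on $q$-analogues of Cartan domains and associated Harish-Chandra modules, arXiv:math/0109198.
\bibitem{vo} C.~Voigt, The Baum--Connes conjecture for free orthogonal quantum groups, Adv. Math. 227 (2011), arXiv:0911.2999.
\bibitem{wa} E.~Wagner, On the noncommutative spin geometry of the standard Podle\'s sphere and index computations, J. Geom. Phys. 59 (2009), arXiv:0707.3403.
\end{thebibliography}
\end{document}
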